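\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\card}{\operatorname{card}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Linear independence of odd $q$-zeta values]{Auxiliary functions in two variables and linear independence of odd $q$-zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\zeta_q(s)=\sum_{k\ge1}\sigma_{s-1}(k)q^k$. Krattenthaler, Rivoal and Zudilin proved that $1,\zeta_q(3),\zeta_q(5),\dots,\zeta_q(A-1)$ span a $\Q$-vector space of dimension $\gg A^{1/2}$ when $1/q$ is an integer other than $\pm1$. We raise this bound to $cA^{3/4}$, with an absolute constant $c>0$. We obtain the same exponent for every algebraic $q$ with $0<|q|<1$, over any number field containing $q$. The proof uses an auxiliary function on $\Z^2$ supplied by Siegel's lemma. If there were too many linear relations, this function would vanish on a large region bounded by a hyperbola, which its small height forbids.
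\end{abstract}

\maketitle

\section{Introduction and statement of the results}

The even values of the Riemann zeta function are transcendental, by the work of Euler and Lindemann. The odd values are expected to be linearly independent over $\Q$, together with $1$. Apart from results on the first few of them, beginning with Ap\'ery's theorem on $\zeta(3)$, the main evidence comes from lower bounds for the dimension of the space spanned by $1,\zeta(3),\dots,\zeta(A-1)$. Ball and Rivoal \cite{br} found one of order $\log A$, and Fischler \cite{fi} one of order $\sqrt{A/\log A}$.

This article deals with the same question for the series
$$
\zeta_q(s)=\sum_{k=1}^\infty\sigma_{s-1}(k)\,q^k=\sum_{a,b\ge1}a^{s-1}q^{ab},\qquad 0<|q|<1 .
$$
For $s\ge2$ they satisfy $(1-q)^s\zeta_q(s)\to(s-1)!\,\zeta(s)$ as $q\to1^-$. Our starting point is the following theorem of Krattenthaler, Rivoal and Zudilin \cite{krz}.

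\begin{theo}\label{th:krz}
If $1/q\in\Z\setminus\{\pm1\}$, then, as the even integer $A$ tends to infinity,
$$
\dim_\Q\bigl(\Q+\Q\,\zeta_q(3)+\Q\,\zeta_q(5)+\dots+\Q\,\zeta_q(A-1)\bigr)\ge\frac{\pi+o(1)}{2\sqrt{\pi^2+12}}\,\sqrt A .
$$
\end{theo}

We increase the exponent of $A$ and allow $q$ to be any algebraic number.

\begin{theo}\label{th:int}
There is an absolute constant $c>0$ such that, for all $q$ with $1/q\in\Z\setminus\{\pm1\}$ and all even $A\ge4$,
$$
\dim_\Q\bigl(\Q+\Q\,\zeta_q(3)+\Q\,\zeta_q(5)+\dots+\Q\,\zeta_q(A-1)\bigr)\ge c\,A^{3/4}.
$$
\end{theo}

\begin{theo}\label{th:alg}
Let $K\subset\C$ be a number field and let $q\in K$ satisfy $0<|q|<1$. There is a constant $c=c(K,q)>0$ such that, for all even $A\ge4$,
$$
\dim_K\bigl(K+K\,\zeta_q(3)+K\,\zeta_q(5)+\dots+K\,\zeta_q(A-1)\bigr)\ge c\,A^{3/4}.
$$
\end{theo}

The article \cite{krz} also treats the even values. We leave these aside, because Nesterenko's theorem on Eisenstein series \cite{ne} shows that $1,\zeta_q(2),\zeta_q(4),\dots$ are linearly independent for algebraic $q$. For the odd values, Jouhet and Mosaki \cite{jm} sharpened the estimate behind Theorem~\ref{th:krz} by proving a denominator conjecture from \cite{krz}. They deduced that one of $\zeta_q(3),\zeta_q(5),\zeta_q(7),\zeta_q(9)$ is irrational. Fischler and Zudilin \cite{fz} made further gains for particular $A$. Neither work changes the asymptotic bound, and we know of no published bound of larger order than $\sqrt A$.

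Those works apply a linear independence criterion to explicit basic hypergeometric series. We follow instead the classical pattern of Gel'fond and Schneider: construction, extrapolation, zero estimate. The idea of replacing hypergeometric series by Siegel's lemma in questions of this kind is due to Fischler \cite{fi}. The gain obtained by putting many multiples of one small object into a determinant is familiar from Laurent's interpolation determinants (see \cite{wa}) and from the Hankel determinants of B\'ezivin \cite{be} and Zudilin \cite{zu}. Section~\ref{sec:rem} describes what we keep from \cite{krz}.

One expects the dimensions in Theorems~\ref{th:int} and~\ref{th:alg} to equal $A/2$. We do not prove this, nor any bound linear in $A$.

\section{Proof of Theorem \ref{th:int}}\label{sec:int}

Let $K$ and $q$ be as in Theorem~\ref{th:alg}, and put $d=[K:\Q]$ and $p=1/|q|$. Choose an integer $\nu\ge1$ such that $\nu q$ and $\nu/q$ are algebraic integers. Then choose $\kappa\ge1$ such that $\nu$ and all conjugates of $\nu q$ and $\nu/q$ have modulus at most $p^\kappa$. The constant that we obtain in Theorem~\ref{th:alg} depends only on $d$ and $\kappa$. When $1/q$ is an integer we may take $K=\Q$, $\nu=p$ and $\kappa=2$. Theorem~\ref{th:int} follows.

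\section{Proof of Theorem \ref{th:alg}}

\subsection{The method}\label{ss:method}
We write $C_0,C_1,\dots$ for positive constants depending only on $d$ and $\kappa$. The parameters are chosen in the following order.
\begin{itemize}
\item The real numbers $\ep,\ga>0$ are small enough in terms of $d$ and $\kappa$.
\item The even integer $\mu$ is large enough in terms of $d,\kappa,\ep,\ga$.
\item The integer $L$ is admissible, in the sense defined next, and large enough in terms of everything else. The symbols $o(\cdot)$ and $\sim$ refer to $L\to\infty$.
\end{itemize}
We call $L$ \emph{admissible} if it is the multiplicative order of $q$ modulo a prime ideal $\mathfrak p$ of $K$ whose residue field is $\mathbb F_\ell$, with $\ell$ prime and $\ell>\mu^6L$.

Admissible integers can be arbitrarily large. Indeed, infinitely many primes $\ell$ split completely in the field obtained by adjoining to $K$ all the $\mu^6$-th roots of $q$. If such an $\ell$ is large and $\mathfrak p\mid\ell$, then $\mu^6$ divides $\ell-1$ and $q$ is a nonzero $\mu^6$-th power modulo $\mathfrak p$. Its order therefore divides $(\ell-1)/\mu^6$. This order tends to infinity with $\ell$, since $q$ is not a root of unity.

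Set
\begin{gather*}
s=\mu^8,\qquad J=\mu^3L,\qquad n=\lfloor L/\mu\rfloor,\qquad m=\lceil 2L/\mu^4\rceil,\\
a_0=\frac{sm}2-1\sim\mu^4L,\qquad \Pi=\ep\mu^5L^2,\\
\Gamma=\{(a,b)\in\Z^2:\ ab>0,\ |a|>a_0,\ |b|>L\}.
\end{gather*}
Note that $|a|\ge\mu^4L$ on $\Gamma$. Let $\delta$ be the dimension of the $K$-vector space spanned by
\begin{equation}\label{eq:numbers}
1,\ \zeta_q(1),\ \zeta_q(3),\ \dots,\ \zeta_q(3s-1).
\end{equation}
An \emph{auxiliary function} is an expression
\begin{equation}\label{eq:Phi}
\Phi(a,b)=\sum_{j=0}^J\sum_{u=0}^nP_{j,u}(a)\,q^{(a+j)(b+u)},\qquad (a,b)\in\Z^2,
\end{equation}
where the polynomials $P_{j,u}\in\Z[a]$ have degree $<s$ and are not all zero. Its \emph{height} $h(\Phi)$ is the logarithm in base $p$ of the largest modulus of their coefficients. We also need the two factors
$$
F(a)=\sum_{v=0}^{m-1}\operatorname*{Res}_{x=q^v}\frac{x^{a+a_0}}{\prod_{i=0}^{m-1}(x-q^i)^s},
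\qquad
G(b)=\prod_{i=-L}^{L}(q^b-q^i),
$$
and the set of test functions
$$
\mathcal T=\{(a,b)\mapsto a^iq^{va+wb}:\ 0\le i<s,\ 0\le v<m,\ 0\le w<L\}.
$$
The proof consists of three assertions.

\medskip
\begin{itemize}
\item[A)] If $\delta\le\mu^6/(50d)$, there is an auxiliary function with $h(\Phi)\le C_1\delta L^2/\mu^7$ such that
\begin{equation}\label{eq:orth}
\sum_{(a,b)\in\Gamma}\Phi(a,b)F(a)G(b)f(a,b)=0\qquad\text{for all }f\in\mathcal T .
\end{equation}
\item[B)] If an auxiliary function satisfies \eqref{eq:orth} and $h(\Phi)\le L^2$, then
\begin{equation}\label{eq:van}
\Phi(a,b)=0\qquad\text{whenever } a\ge2a_0,\ b>L,\ ab\le\Pi .
\end{equation}
\item[C)] If an auxiliary function satisfies \eqref{eq:van}, then $h(\Phi)>\ga^4\ep^2L^2/\mu$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:alg}]
Suppose that $\delta\le\mu^6/(50d)$. The function given by A) has height at most $L^2$, because $\mu$ is large. So B) and C) apply to it and give $C_1\delta>\ga^4\ep^2\mu^6$. In every case, therefore,
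$$
\delta\ge\min\Bigl(\frac1{50d},\frac{\ga^4\ep^2}{C_1}\Bigr)\mu^6 .
$$
For large $A$, let $\mu$ be the largest even integer with $3\mu^8\le A$. The dimension in the theorem is at least $\delta-1$, hence at least $cA^{3/4}$ with $c=c(d,\kappa)>0$. The remaining values of $A$ are covered by decreasing $c$, since the dimension is at least $1$.
\end{proof}

Assertions A), B) and C) are Lemmas~\ref{lem:A}, \ref{lem:B} and~\ref{lem:C} below. Only the first involves the numbers \eqref{eq:numbers}.

\subsection{Some preliminary estimates}
For a vector or a Laurent polynomial, $\|\cdot\|$ denotes the largest modulus of a coefficient. We use Gel'fond's inequality: for complex Laurent polynomials $B_1,B_2$ in several variables,
\begin{equation}\label{eq:gel}
\|B_1B_2\|\ge\exp(-N)\,\|B_1\|\,\|B_2\|,
\end{equation}
where $N$ is the sum, over the variables, of the differences between the extreme exponents in $B_1B_2$.

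We say that a number is \emph{of type $(e,\Lambda)$} if it equals $\sum_{|i|\le e}c_iq^i$ with $c_i\in\Z$ and $\sum|c_i|\le\Lambda$. If $\xi$ is such a number, then $\nu^{\lfloor e\rfloor}\xi$ is an algebraic integer whose conjugates have modulus at most $\Lambda p^{\kappa e}$. Taking its norm gives Liouville's inequality
\begin{equation}\label{eq:liou}
(\Lambda p^{\kappa e})^{-d}\le|\xi|\le\Lambda p^e\qquad\text{if }\xi\ne0 .
\end{equation}

\begin{lem}\label{lem:det}
Let $M$ be a matrix with $N$ columns and of rank $N$, whose entries are of type $(e,\Lambda)$. Let $\tau>0$, and suppose that $\|Mx\|\le p^{-\tau}\|x\|$ for all $x$ in a subspace of $\C^N$ of dimension $N'$. Then
$$
N'\tau\le C_0N\bigl(e+\log_p(N\Lambda)\bigr),\qquad C_0=(d+1)\kappa .
$$
\end{lem}

\begin{proof}
Keep $N$ rows with nonzero determinant. This determinant is of type $(Ne,(N\Lambda)^N)$, so its modulus is at least $(N\Lambda p^{\kappa e})^{-dN}$. The modulus is also the product of the singular values of the square matrix. All of these are at most $N\Lambda p^e$, and $N'$ of them are at most $\sqrt N\,p^{-\tau}$. Their product is thus at most $(N\Lambda p^e)^Np^{-N'\tau}$.
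\end{proof}

\begin{lem}\label{lem:F}
We have $F(a)=\sum_{v=0}^{m-1}Q_v(a)q^{va}$ with polynomials $Q_v$ of degree $<s$. Moreover:
\begin{itemize}
\item[\em i)] $F(a)=0$ for $|a|\le a_0$;
\item[\em ii)] $F(a)$ is of type $(m|a|,4^{|a|})$ for $|a|>a_0$;
\item[\em iii)] $F(a)\ne0$ for $a\ge2a_0$.
\end{itemize}
\end{lem}

\begin{proof}
The first assertion holds because the poles $q^v$ have order $s$. The denominator in the definition of $F$ has degree $2a_0+2$. For $|a|\le a_0$ there is thus no residue at $0$ or at $\infty$, which gives i).

For $|a|>a_0$ put $k=|a|-a_0-1$. Computing the residue at $\infty$ or at $0$, we find
$$
F(a)=\begin{cases}
[x^k]\prod_{v=0}^{m-1}(1-q^vx)^{-s}&\text{if }a>a_0,\\[2pt]
-q^{-(m-1)(a_0+1)}\,[x^k]\prod_{v=0}^{m-1}(1-q^{-v}x)^{-s}&\text{if }a<-a_0 .
\end{cases}
$$
Up to sign, this is a sum of $\binom{|a|+a_0}{2a_0+1}\le4^{|a|}$ powers of $q$, with exponents of modulus at most $(m-1)|a|$. This gives ii).

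The function $\Theta(x)=\prod_{v=1}^{m-1}(1-q^vx)^{-s}$ is bounded on $|x|\le\sqrt p$, and $\Theta(1)$ is bounded away from $0$, both uniformly in $m$. For $a>a_0$, Cauchy's formula on $|x|=\sqrt p$ therefore gives $F(a)=\Theta(1)k^{s-1}/(s-1)!+O(k^{s-2})$, uniformly in $m$. Since $a_0\to\infty$, this proves iii).
\end{proof}

\subsection{Construction of the auxiliary function}
Put $V=2m$ and $W=3L$. Consider the functions on $\Z^2$ of the form
\begin{equation}\label{eq:g}
g(a,b)=\sum_{v=0}^V\sum_{w=0}^WQ_{v,w}(a)\,q^{va+wb},\qquad Q_{v,w}\in\C[a].
\end{equation}
The polynomials $Q_{v,w}$ are determined by $g$. We may therefore define a linear form $\mathcal L$ on this space by
\begin{equation}\label{eq:L}
\mathcal L\bigl(Q(a)q^{va+wb}\bigr)=q^{-vw}\Biggl(\,\sum_{ab>0}Q(a-w)q^{ab}-\sum_{\substack{ab>0\\|a-w|\le W,\ |b-v|\le V}}Q(a-w)q^{ab}\Biggr).
\end{equation}
The second sum is finite. The first involves only odd $q$-zeta values, because
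\begin{equation}\label{eq:parity}
\sum_{ab>0}a^iq^{ab}=\bigl(1+(-1)^i\bigr)\,\zeta_q(i+1).
\end{equation}

\begin{lem}\label{lem:sum}
If the function \eqref{eq:g} vanishes whenever $|a|\le W$ or $|b|\le V$, then
$\mathcal L(g)=\sum_{ab>0}g(a,b)q^{ab}$, and the series converges absolutely.
\end{lem}

\begin{proof}
Replace $(a,b)$ by $(a+w,b+v)$ in \eqref{eq:L}. Then $\mathcal L(g)$ becomes the absolutely convergent sum of the terms $Q_{v,w}(a)q^{va+wb+ab}$, over those $(v,w,a,b)$ with $(a+w)(b+v)>0$ and $(a,b)\notin[-W,W]\times[-V,V]$. We split it into three parts.

Where $|a|>W$ and $|b|>V$, the sign condition is $ab>0$. This part is the series in the statement.

Where $|a|\le W$ and $|b|>V$, the sign condition does not involve $v$. As $g(a,\cdot)$ vanishes on $\Z$, we have $\sum_vQ_{v,w}(a)q^{va}=0$ for each $w$. This part is zero.

Where $|a|>W$ and $|b|\le V$, the sign condition does not involve $w$. As $g(\cdot,b)$ vanishes on $\Z$, the polynomial $\sum_wq^{wb}Q_{v,w}$ is zero for each $v$. This part is also zero.
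\end{proof}

\begin{lem}\label{lem:A}
Assertion \textup{A)} holds.
\end{lem}

\begin{proof}
The unknowns are the $s(J+1)(n+1)\ge\mu^{10}L^2$ coefficients of the $P_{j,u}$. We impose
\begin{equation}\label{eq:sys}
\sum_{j,u}\mathcal L\bigl(P_{j,u}(a-j)\,\varphi(a-j,b-u)\bigr)=0
\end{equation}
for every $\varphi=a^iq^{va+wb}$ with $0\le i<2s$, $0\le v\le V$ and $0\le w\le W$. There are $2s(V+1)(W+1)\le25\mu^4L^2$ such conditions.

By \eqref{eq:L} and \eqref{eq:parity}, the coefficient of each unknown in \eqref{eq:sys} is a linear combination of the numbers \eqref{eq:numbers}. The coefficients of this combination are of type $(e,p^{o(L^2)})$, where
$$
e=JV+nW+5VW\le8L^2/\mu .
$$
Fix, independently of $L$, a $K$-basis of the span of \eqref{eq:numbers} in which these numbers have integral coordinates. Fix also a $\Z$-basis of the ring of integers of $K$. Multiply \eqref{eq:sys} by $\nu^e$ and take coordinates in the two bases. We obtain at most $25d\delta\mu^4L^2$ equations with coefficients in $\Z$, of modulus at most $p^{9\kappa L^2/\mu}$.

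Siegel's lemma states that $N_1$ homogeneous equations in $N_2>N_1$ unknowns, with integer coefficients bounded by $B\ge1$, have a nonzero integer solution bounded by $(N_2B)^{N_1/(N_2-N_1)}$. Here $N_1\le N_2/2$, and the exponent is at most $50d\delta/\mu^6$. We thus get a solution with $h(\Phi)\le500d\kappa\,\delta L^2/\mu^7$.

Now let $f\in\mathcal T$. By linearity, \eqref{eq:sys} holds for $\varphi=FGf$. This function vanishes whenever $|a|\le a_0$ or $|b|\le L$. Since $J+W\le a_0$ and $n+V\le L$, Lemma~\ref{lem:sum} applies to each term of \eqref{eq:sys}, and gives
$$
\sum_{j,u}\ \sum_{(a+j)(b+u)>0}P_{j,u}(a)\,\varphi(a,b)\,q^{(a+j)(b+u)}=0 .
$$
At points where $\varphi\ne0$, the condition $(a+j)(b+u)>0$ is equivalent to $(a,b)\in\Gamma$. This proves \eqref{eq:orth}.
\end{proof}

\subsection{Extrapolation}
The largest terms in \eqref{eq:orth} lie in a thin band along a hyperbola. We show that the test functions take independent values on such a band, so that these terms cannot cancel.

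\begin{lem}\label{lem:B}
Assertion \textup{B)} holds.
\end{lem}

\begin{proof}
Put $\Psi=\Phi FG$, $\psi=-\log_p|\Psi|$, $\rho(a,b)=n|a|+J|b|$ and $t=\mu^3L^2$. On $\Gamma$ we have $t\le\rho\le2ab/\mu$.

\smallskip
\emph{Step 1: the size of a nonzero term.}
Let $(a,b)\in\Gamma$. The number $q^{-ab}\Phi(a,b)$ is of type $(2\rho,\,s(J+1)(n+1)|a|^sp^{L^2})$, and $G(b)$ is of type $((2L+1)|b|,\,2^{2L+1})$. Together with Lemma~\ref{lem:F}, this shows that $q^{-ab}\Psi(a,b)$ is of type $(3\rho,p^\rho)$. By \eqref{eq:liou},
\begin{equation}\label{eq:psi}
|\psi(a,b)-ab|\le C_2\,\rho(a,b)\le ab/5\qquad\text{if }\Psi(a,b)\ne0 .
\end{equation}

Suppose that \eqref{eq:van} fails. By Lemma~\ref{lem:F}~iii), and since $G(b)\ne0$ for $b>L$, the function $\Psi$ is nonzero at a point of $\Gamma$ with $ab\le\Pi$. Hence $\Pi_0=\min_\Gamma\psi$ satisfies $0<\Pi_0\le2\Pi$. Define the finite sets
$$
S_0=\{(a,b)\in\Gamma:\ \psi(a,b)\le\Pi_0+t\},\qquad S=S_0+\bigl(\{0,\dots,J\}\times\{0,\dots,n\}\bigr).
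$$

\smallskip
\emph{Step 2: the shape of $S$.}
Translating a point of $\Gamma$ by $(j,u)$ changes $ab$ by at most $2\rho$, preserves the signs of $a$ and $b$, and divides $|a|$ and $|b|$ by at most $2$. By \eqref{eq:psi}, every $(a,b)\in S$ therefore satisfies
$$
|a|\ge\mu^4L/2,\qquad|b|\ge L/2,\qquad|ab-\Pi_0|\le C_3\,\rho(a,b)\le4C_3\,ab/\mu .
$$
It follows that $ab\le3\Pi$, and so
\begin{equation}\label{eq:box}
|a|\le6\ep\mu^5L,\qquad|b|\le6\ep\mu L .
\end{equation}
Dividing the inequality for $ab-\Pi_0$ by $|a|$ and by $|b|$, we obtain, for $\ep$ small,
\begin{align}
|b-\Pi_0/a|&\le C_3(1/\mu+12\ep)L<L/2,\label{eq:col}\\
|a-\Pi_0/b|&\le C_3(3n\Pi/b^2+J).\label{eq:row}
\end{align}
Let $S(b)=\{a:(a,b)\in S\}$, and let $b$ run through one residue class modulo $L$. By \eqref{eq:col}, the sets $S(b)$ are pairwise disjoint. By \eqref{eq:box}, at most $13\ep\mu$ of them are nonempty. Since $\sum b^{-2}\le\pi^2/L^2$ over the members of the class with $|b|\ge L/2$, inequality \eqref{eq:row} gives
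\begin{equation}\label{eq:diam}
\sum_b\operatorname{diam}S(b)\le C_4\,\ep\mu^4L<\mu^4L .
\end{equation}
Summing over the $L$ classes, we find $\card S\le2C_4\ep\mu^4L^2$.

\smallskip
\emph{Step 3: the matrix $M=(f(a,b))_{f\in\mathcal T,\,(a,b)\in S}$ has rank $\card S$.}
It suffices to prove this modulo the prime $\mathfrak p$ attached to $L$. Suppose that
$$
\sum_{(a,b)\in S}c(a,b)\,a^iq^{va+wb}=0\qquad(0\le i<s,\ 0\le v<m,\ 0\le w<L)
$$
in $\mathbb F_\ell$, with $c\ne0$. Since $q$ has order $L$, Vandermonde's determinant shows that the relations with $w=0$ hold separately on each class of $b$ modulo $L$. Choose a class on which $c\ne0$. Let $U_1,\dots,U_r$ be the nonzero Laurent polynomials among the $\sum_ac(a,b)X^a$ with $b$ in this class. Then $r\le13\ep\mu\le s/2$.

With $\theta=X\,\mathrm d/\mathrm dX$, the relations say that $\theta^i(U_1+\dots+U_r)$ vanishes at $q^v$ for $i<s$ and $v<m$. As $\ell>s$, the sum $U_1+\dots+U_r$ has a zero of order at least $s$ at each of the $m$ distinct points $q^v$.

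Consider the Wronskian $\det(\theta^{i-1}U_k)_{1\le i,k\le r}$. The lowest exponents of the $U_k$ are distinct, since the sets $S(b)$ are disjoint. They remain distinct modulo $\ell$, by \eqref{eq:box} and $\ell>\mu^6L$. So the lowest coefficient of the Wronskian is a nonzero multiple of a nonzero Vandermonde determinant. By \eqref{eq:diam}, the extreme exponents of the Wronskian differ by less than $\mu^4L$. On the other hand, adding all columns to the first shows that it has at least $(s-r+1)m\ge\mu^4L$ nonzero roots, counted with multiplicity. This contradiction proves the claim.

\smallskip
\emph{Step 4: $M$ is small on a large subspace.}
Let $f\in\mathcal T$, $0\le j\le J$ and $0\le u\le n$. The function $f(a+j,b+u)$ is a linear combination of elements of $\mathcal T$, so \eqref{eq:orth} holds for it. On $\Gamma$ its modulus is at most
$$
(2|a|)^sp^{m|a|+L|b|}\le p^{4ab/\mu^4}\le p^{5\psi/\mu^4}.
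$$
Moreover $\sum_\Gamma p^{-\psi/\mu^4}\le1$ for large $L$, by \eqref{eq:psi}. Estimating the sum over $\Gamma\setminus S_0$, we get
$$
\Bigl|\sum_{(a,b)\in S_0}\Psi(a,b)f(a+j,b+u)\Bigr|\le p^{-(1-6/\mu^4)(\Pi_0+t)}\le p^{-\Pi_0-3t/4}.
$$
Let $U=\sum_{S_0}\Psi(a,b)X^aY^b$, so that $\|U\|=p^{-\Pi_0}$. For $B\in\C[X,Y]$ of bidegree at most $(J,n)$, let $x\in\C^S$ be the coefficient vector of $BU$. The last estimate and \eqref{eq:gel} give $\|Mx\|\le p^{-t/2}\|x\|$. These vectors form a space of dimension $(J+1)(n+1)\ge\mu^2L^2$.

By \eqref{eq:box}, the entries of $M$ are of type $(19\ep\mu L^2,p^{o(L^2)})$. Lemma~\ref{lem:det} now gives
$$
\tfrac12\mu^5L^4\le C_0\cdot2C_4\ep\mu^4L^2\cdot20\ep\mu L^2=40\,C_0C_4\,\ep^2\mu^5L^4 .
$$
This is false for small $\ep$.
\end{proof}

\subsection{A zero estimate}
Let $\mathbb G=\mathbb G_a\times\mathbb G_m^2$, embedded in $(\mathbb P^1)^3$, and let $E_0,E_1,E_2$ be positive integers. For a connected algebraic subgroup $H$, let $\deg H$ be the degree of its closure with respect to $\mathcal O(E_0,E_1,E_2)$. We use the following case of Philippon's theorem \cite[Th\'eor\`eme~2.1]{ph}; see also \cite[Chapter~5]{wa}.

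\begin{prop}[\sc Zero estimate]\label{prop:ph}
Let $\Sigma$ be a finite subset of $\mathbb G(\C)$ containing the identity. Suppose that a nonzero polynomial with partial degrees at most $E_0,E_1,E_2$ vanishes on $\Sigma+\Sigma+\Sigma$. Then some connected algebraic subgroup $H\ne\mathbb G$ satisfies
$$
\card\bigl((\Sigma+H)/H\bigr)\,\deg H\le6E_0E_1E_2 .
$$
\end{prop}

\begin{lem}\label{lem:zero}
Let $k,N_1,N_2$ be positive integers with
$$
N_1N_2>6E_0E_1E_2,\quad kN_2>6E_0E_1,\quad N_1>\max(k,3E_0,3E_1),\quad N_2>3E_2 .
$$
Then no nonzero polynomial with partial degrees at most $E_0,E_1,E_2$ vanishes at all the points $(x+ky,q^x,q^y)$ with integers $0\le x\le3N_1$ and $0\le y\le3N_2$.
\end{lem}

\begin{proof}
Suppose otherwise. Apply Proposition~\ref{prop:ph} to the set $\Sigma$ of these points with $x<N_1$ and $y<N_2$. Write $H=H_a\times H_m$, where $H_a$ is $\{0\}$ or $\mathbb G_a$ and $H_m$ is a subtorus. Let $N$ be the number of classes of $\Sigma$ modulo $H$. The first hypothesis forces $N<N_1N_2$, so two points of $\Sigma$ are congruent modulo $H$. In particular $H_m$ is nontrivial.

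If $H_m=\mathbb G_m^2$, then $H_a=\{0\}$, $N\ge N_1$ and $\deg H=2E_1E_2$. This contradicts $N_1>3E_0$. Hence $H_m=\{(z^{v_1},z^{v_2})\}$ with coprime integers $v_1,v_2$. This curve has degree $|v_1|E_1+|v_2|E_2$.

Suppose that $H_a=\mathbb G_a$. Then $\deg H=2E_0(|v_1|E_1+|v_2|E_2)$, and $N$ is the number of values of $v_2x-v_1y$. If $v_2\ne0$, then $N\ge N_1$, whence $N_1\le3E_1$. If $v_2=0$, then $N\ge N_2$, whence $N_2\le3E_2$. Both are excluded.

So $H_a=\{0\}$. The two congruent points give a nonzero solution of $x+ky=v_2x-v_1y=0$. Thus $v_2\ne0$ and $\deg H\ge E_2$. Since $N_1>k$, the form $x+ky$ takes at least $kN_2$ values on $\Sigma$, so $N\ge kN_2$. This contradicts $kN_2>6E_0E_1$.
\end{proof}

\subsection{Lower bound for the height}
We locate a thin parallelogram inside the region \eqref{eq:van} on which only a few terms of \eqref{eq:Phi} matter. They are too few to cancel at all its lattice points.

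\begin{lem}\label{lem:C}
Assertion \textup{C)} holds.
\end{lem}

\begin{proof}
Put
$$
a_1=\lfloor\ep\mu^5L/9\rfloor,\quad T=\lfloor\ga^2\ep^2\mu^3L\rfloor,\quad D=\lceil900\ga^2L/\mu^4\rceil,\quad D'=\lceil3TD/L\rceil .
$$
Because $\mu$ is large, we have
\begin{equation}\label{eq:sizes}
a_1\ge2a_0,\qquad 10L\le T\le a_1/6,\qquad 50a_1D/L\le T .
\end{equation}
By \eqref{eq:van}, $\Phi$ vanishes at the lattice points of $[a_1,3a_1]\times[2L,3L]$. Suppose that $h(\Phi)\le\ga^4\ep^2L^2/\mu$. Then $h(\Phi)\le TD/4$. In what follows, $(j,u)$ runs through the pairs with $P_{j,u}\ne0$.

\smallskip
\emph{Step 1: choice of a dominant term.}
For each integer $a\ge a_1$, choose a pair $(j(a),u(a))$ minimising
$$
\lambda_{j,u}(a)=(a+j)(2L+u).
$$
These are affine functions of $a$ with slopes $2L+u$, so $u(a)$ is nonincreasing. Comparison with a pair having the least value $u_{\min}$ of $u$ gives $a_1(u(a_1)-u_{\min})\le3JL$.

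The interval $[a_1,2a_1]$ contains at least $a_1/(3T)$ consecutive intervals of length $2T$ with integer endpoints. The midpoint $a_*$ of one of them therefore satisfies
$$
u(a_*-T)-u(a_*+T)\le9JLT/a_1^2\le D .
$$
Set
\begin{gather*}
\alpha=a_*+j(a_*)\in[a_1,3a_1],\qquad\beta=2L+u(a_*)\in[2L,3L],\qquad k=\lfloor\alpha/\beta\rfloor\ge\ep\mu^5/40 .
\end{gather*}
To each pair $(j,u)$ attach the integers
\begin{gather*}
j'=j-j(a_*),\qquad u'=u-u(a_*),\qquad w=j'+ku',\\
\Delta=\lambda_{j,u}(a_*)-\alpha\beta=\alpha u'+\beta j'+u'j'\ge0 .
\end{gather*}
The minimality at $a_*\pm T$ and at $a_*$ gives $\Delta\ge\pm T(u(a_*\pm T)-u)$. Hence
\begin{equation}\label{eq:u}
T|u'|\le\Delta+TD .
\end{equation}
We also have
\begin{equation}\label{eq:w}
\beta\bigl(w+(\alpha/\beta-k)u'\bigr)=\alpha u'+\beta j'=\Delta-u'j'\ge0 .
\end{equation}
The last inequality is clear if $u'j'\le0$, or if $u'$ and $j'$ are both positive. They cannot both be negative, for then $\lambda_{j,u}(a_*)<\alpha\beta$.

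\smallskip
\emph{Step 2: truncation.}
Let $x,y$ be integers with $0\le x\le\ga T$ and $0\le y\le\ga L$. The point $(a_*+x+ky,\,2L+y)$ lies in $[a_1,3a_1]\times[2L,3L]$, so $\Phi$ vanishes there. After division by $q^{(\alpha+x+ky)(\beta+y)}$, this reads
\begin{equation}\label{eq:local}
\sum_{j,u}P_{j,u}(a_*+x+ky)\,q^{\Delta+u'x+wy}=0 .
\end{equation}
By \eqref{eq:w} we have $w\ge-|u'|$. Since $x+y\le T/2$, it follows from \eqref{eq:u} that
$$
\Delta+u'x+wy\ge\Delta-T|u'|/2\ge(\Delta-TD)/2 .
$$
The terms of \eqref{eq:local} with $\Delta>4TD$ thus contribute at most $p^{h(\Phi)-3TD/2+o(L^2)}$. We collect the others in the Laurent polynomial
$$
R(Z,X,Y)=\sum_{\Delta\le4TD}P_{j,u}(a_*+Z)\,q^\Delta X^{u'}Y^w .
$$
For all $x,y$ as above,
\begin{equation}\label{eq:small}
|R(x+ky,q^x,q^y)|\le p^{-5TD/4+o(L^2)} .
\end{equation}
The map $(j,u)\mapsto(u',w)$ is injective. So the coefficient of $X^0Y^0$ in $R$ is $P_{j(a_*),u(a_*)}(a_*+Z)$, a nonzero element of $\Z[Z]$. Hence $\|R\|\ge1$.

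We next bound the exponents in $R$. If $\Delta\le4TD$, then $|u'|\le5D$ by \eqref{eq:u}. From $(2L+u)j'=\Delta-\alpha u'$ we get $|j'|\le10a_1D/L$, and so $|u'j'|\le TD$ by \eqref{eq:sizes}. Then \eqref{eq:w} gives
$$
|w|\le\frac{5TD}{2L}+5D\le D' .
$$

\smallskip
\emph{Step 3: the contradiction.}
Let $M$ be the matrix whose columns are the values of the monomials
$$
Z^{i_0}X^{i_1}Y^{i_2}\qquad(0\le i_0<2s,\ |i_1|\le10D,\ |i_2|\le2D')
$$
at the points $(x+ky,q^x,q^y)$ of Step~2. Let $N$ be the number of columns. The entries are of type $(17\ga TD,p^{o(L^2)})$.

We apply Lemma~\ref{lem:zero} with $(E_0,E_1,E_2)=(2s,20D,4D')$, $N_1=\lfloor\ga T/3\rfloor$ and $N_2=\lfloor\ga L/3\rfloor$. Its first hypothesis holds for small $\ga$, because
$$
N_1N_2\sim\ga^2TL/9,\qquad6E_0E_1E_2\sim2880\cdot900^2\,\ga^4TL .
$$
The others hold for large $\mu$ and $L$. Indeed, up to factors depending only on $\ep$ and $\ga$, the numbers $kN_2$, $N_1$, $N_2$ have orders $\mu^5L$, $\mu^3L$, $L$. The numbers $E_0E_1$, $E_1$, $E_2$ have orders $\mu^4L$, $L/\mu^4$, $L/\mu$. Finally, $k$ and $E_0$ are bounded independently of $L$. Hence $M$ has rank $N$.

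Consider the products $BR$, where $B$ is a linear combination of the monomials with $i_0<s$, $|i_1|\le5D$ and $|i_2|\le D'$. They form a subspace of $\C^N$ of dimension at least $N/8$. By \eqref{eq:small}, \eqref{eq:gel} and $\|R\|\ge1$, the values of $BR$ at our points have modulus at most
$$
\|B\|\,p^{17\ga TD-5TD/4+o(L^2)}\le\|BR\|\,p^{-TD}.
$$
Lemma~\ref{lem:det} gives $TD/8\le17C_0\ga\,TD+o(L^2)$. This is false for small $\ga$.
\end{proof}

\section{Comparison with the hypergeometric construction}\label{sec:rem}

\subsection{The factors $F$ and $G$}
Two features of \cite{krz} survive in our proof. The sum over both quadrants in \eqref{eq:parity} removes the even values, as the combination of a well-poised series at $q$ and at $1/q$ does there. Also, $F(a)$ is the Taylor coefficient of a rational function with $m$ poles of order $s$ in geometric progression, and $G$ supplies zeros at consecutive powers of $q$. Thus $\sum F(a)G(b)q^{ab}$ is essentially a series of the kind used there. The improvement comes from the further factor $\Phi$, which depends on the supposed linear relations.

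\subsection{Around the exponent $3/4$}
The following count explains our parameters; it is not a theorem about other methods. Let $J,n,m,L,\Pi$ be free. Up to constants, the three parts of the argument require
$$
\delta\,mL\ll nJ,\qquad\frac{n\Pi}L+\frac{J\Pi}{sm}\ll smL,\qquad\delta\,(nL+Jm)\ll\Pi .
$$
The first says that there are more unknowns than equations. The second says that the band $S$ has fewer points than there are test functions. The third is needed for the height in A) to fall below the bound in C).

The last two conditions give $\delta\ll s^{3/2}mL/(nJ)$, and the first then gives $\delta^2\ll s^{3/2}$. A different choice of parameters should therefore not improve the exponent, and a linear bound seems to need another idea. The argument gives no information on any individual value $\zeta_q(2i+1)$.

\end{document}
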